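\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\udir}{\text{\normalfont\scshape u}}
\newcommand{\ddir}{\text{\normalfont\scshape d}}
\newcommand{\ldir}{\text{\normalfont\scshape l}}
\newcommand{\rdir}{\text{\normalfont\scshape r}}

\title{One Word per Corner:\\ A Simple Proof of Efficient Gathering in the Full Tilt Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the full tilt model, a global signal makes all particles in a polyomino slide in the same direction until they reach a wall.
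Fekete, Friemel, Kramer, Reinhardt, Rieck, and Scheffer (SoCG 2026) gave the bound $\bigO(n_c n^2)$ on the time needed to find a sequence of signals that brings all particles of a filled polyomino to one tile, where $n$ counts the corners and $n_c$ the convex corners.
We give a short proof of this theorem whose only outside ingredient is breadth-first search.
It assigns at most one word to each convex corner, such that the words have \emph{total} length $\bigO(n^2)$ and together lead every particle to a common corner.
The running time then follows by direct simulation, without planar point location and without Eppstein's preprocessing for reset words.
\end{abstract}

\section{Introduction}\label{sec:intro}

How can a swarm of particles be brought to one place if all of them receive the same commands?
This question arises in targeted drug delivery, where the particles are too small to steer themselves.
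In the \emph{full tilt model}, the particles occupy tiles of a polyomino, each command slides them up, down, left, or right as far as they can go, and particles that meet stay together.
A \emph{gathering sequence} takes all tiles to a single tile.
Some polyominoes have one and others do not.

Fekete et al.~\cite{tilt-automata} recognized gathering sequences as synchronizing words of an automaton.
Their main algorithmic theorem~\cite[Theorem~8 of the full version]{tilt-automata} says that a gathering sequence, if there is one, can be found in $\bigO(n_c n^2)$ time from a boundary with $n$ corners, $n_c$ of them convex.
Their algorithm first pushes all particles into convex corners and then merges them pair by pair, using $\bigO(n^2)$ moves per pair.

The hard part is to keep track of the other particles while a pair is being merged.
Simulating up to $n_c$ particles through $\bigO(n_c n^2)$ moves is too slow by a factor of $n_c$.
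For this step, \cite{tilt-automata} refers to techniques of Eppstein~\cite{eppstein}, which precompute the effect of merging words on all states.
We instead choose the words so that there are only $\bigO(n^2)$ moves to simulate.

\subsection{Our contributions}

We prove the theorem as stated, for all polyominoes, with or without holes, and with the sequence written out move by move (Theorem~\ref{thm:main}).
\begin{itemize}
\item The new step is an elementary lemma about tokens on a rooted tree (Lemma~\ref{lem:tree}). It yields fewer than $n_c$ words of total length $\bigO(n^2)$ that can be reused for all merges (Lemma~\ref{lem:words}).
\item The proof is self-contained. It needs no geometric data structure and no theorem about automata.
\item The two accompanying bounds of~\cite{tilt-automata} follow as well: the sequence has length $\bigO(n_c n^2)$, and its existence can be decided in $\bigO(n^2)$ time (Corollary~\ref{cor:decide}).
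\end{itemize}
The lower bounds and hardness results of~\cite{tilt-automata} are separate statements, which we do not revisit.
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:gathering} contains the entire proof, and Section~\ref{sec:conclusions} compares it with the original.

\subsection{Related work}\label{subsec:related}

Motion planning with maximal uniform moves was studied by Becker et al.~\cite{tilt}.
For gathering with unit steps, see~\cite{drug,collecting}, and for recent results on hole-free environments, see~\cite{simple-domains}.
From~\cite{tilt-automata} we take the view of a polyomino as an automaton, the restriction to $\bigO(n)$ relevant tiles, and the idea of alternating two directions to reach convex corners.
Lemma~\ref{lem:corners} collects these geometric facts with a direct proof.

Synchronizing an automaton by merging pairs is classical~\cite{cerny,natarajan}, and the search in the graph of pairs is as in~\cite{eppstein}.
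Eppstein makes each merge cheap by a preprocessing phase.
In its basic form, this phase stores the image of every state under the merging word of every pair; see also~\cite[Section~2.2]{trahtman}.
A refinement lowers the space, but the time bound remains cubic in the number of states.
Used as it stands, it therefore gives $\bigO(n^3)$ time for gathering.
This agrees with $\bigO(n_c n^2)$ when $n_c \in \Omega(n)$, as in polyominoes without holes, but \cite{tilt-automata} does not explain how to avoid the cubic term for smaller $n_c$.
No such term occurs in our proof.

Two further ideas are borrowed.
Appending a fixed word with a small image, so that longer words act as letters on that image, is used by Berlinkov and Szyku{\l}a~\cite{algebraic}, who select their words by linear algebra.
Sending states one at a time into a state that no letter moves is the standard way to synchronize an automaton with a sink; see, e.g.,~\cite{rystsov}.
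We know of no earlier source for Lemma~\ref{lem:tree}, which was suggested by the way arborescence algorithms merge components~\cite{edmonds}.

\section{Preliminaries}\label{sec:prelim}

A \emph{polyomino} $P$ is a finite, edge-connected set $V$ of unit grid squares, called \emph{pixels}.
Its boundary $\partial P$, including the boundaries of holes, is given as oriented axis-parallel polygons with $n$ corners and $n$ sides in total.
Of the corners, $n_c$ are convex; a point where the boundary touches itself counts as two convex corners.
Operations on coordinates take constant time.

A \emph{row segment} or \emph{column segment} is a maximal run of consecutive pixels in a row or column.
The \emph{moves} are $\D=\{\udir,\ddir,\ldir,\rdir\}$.
For a pixel $p$, we write $p\cdot\udir$ and $p\cdot\ddir$ for the top and bottom end of its column segment, and $p\cdot\ldir$ and $p\cdot\rdir$ for the left and right end of its row segment.
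A \emph{word} $w\in\D^*$ acts by applying its moves from left to right.
Since particles merge when they meet, a set $X$ of occupied pixels becomes $X\cdot w=\{p\cdot w : p\in X\}$.
We call $w$ a \emph{gathering sequence} if $|V\cdot w|=1$, and $P$ \emph{gatherable} if it has one.

\begin{problem}\textsc{FullGathering}~\cite{tilt-automata}.
\begin{description}
\item[Input:] The boundary $\partial P$.
\item[Goal:] Output a word $w$ with $|V\cdot w|=1$, or report that there is none.
\end{description}
\end{problem}

\section{Gathering particles with one word per corner}\label{sec:gathering}

\subsection{Moving all particles into corners}

The pixels along a side of $\partial P$ lie in a single segment parallel to that side, which we call a \emph{wall segment}.
Let $S$ be the set of ends of wall segments, and let
\[
  m=|S|\le 2n,\qquad z=(\ddir\ldir)^m,\qquad K=\{p\in V : p\cdot\ddir=p\cdot\ldir=p\},\qquad k=|K|.
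\]
The lower left vertex of a pixel in $K$ is a convex corner, so $k\le n_c$.
Clearly, $z$ fixes every pixel of $K$.

\begin{lemma}\label{lem:corners}
The set $S$ is closed under all moves, and $V\cdot z=K\subseteq S$.
The sets $S$ and $K$ and a table of all moves on $S$ can be computed in $\bigO(n^2)$ time.
\end{lemma}
\begin{proof}
An end of a row segment lies along a vertical side, so its column segment is a wall segment.
The same holds with rows and columns exchanged.
Hence both segments through a pixel of $S$ are wall segments, and $S$ is closed under all moves.
Likewise, the row segment of $p\cdot\ddir$ is a wall segment for every $p\in V$, so $V\cdot\ddir\ldir\subseteq S$.

Thus two of the pixels $p\cdot(\ddir\ldir)^i$, $1\le i\le m+1$, coincide.
As $\ddir$ and $\ldir$ never increase a coordinate, both moves fix the repeated pixel.
This gives $p\cdot z\in K$, and so $V\cdot z=K\subseteq S$.

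One move of one pixel can be evaluated in $\bigO(n)$ time by scanning all sides for the first one in its way.
Finding $S$ takes $2n$ such scans and the table takes $4m$, each followed by a linear search in $S$.
The set $K$ is read off the table.
\end{proof}

\subsection{Words of quadratic total length}

The \emph{pair graph} has vertex set $S\times S$ and, for each $a\in\D$, an edge labeled $a$ from $(p,q)$ to $(p\cdot a,q\cdot a)$.
Call $r\in K$ a \emph{target} if $(r,r)$ is reachable from every vertex.
A backward breadth-first search tests this in $\bigO(n^2)$ time and, if successful, returns a spanning tree directed toward $(r,r)$.

The tree path from $(r,x)$ to $(r,r)$ merges a particle at $x\in K$ with a particle at $r$.
These paths can overlap, so their total length may far exceed the size of the tree.
However, where two of them meet, only one has to continue.
The other can stop and return its two particles to $r$ and to some pixel of $K$, from where they start again.
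We only have to make sure that these restarts never form a cycle.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with $t$ vertices and root $r$, let $K\ni r$ be a set of $k$ vertices, and let $c$ map the vertices of $T$ to $K$, with $c(r)=r$.
For each $x\in K\setminus\{r\}$, one can choose a vertex $e(x)$ on the path from $x$ to $r$ such that
\begin{enumerate}
\item[\textup{(a)}] the paths from $x$ to $e(x)$ are pairwise edge-disjoint, and
\item[\textup{(b)}] following the arrows $x\to c(e(x))$ leads from every element of $K$ to $r$.
\end{enumerate}
This takes $\bigO(t+k^2)$ time and $k-1$ evaluations of $c$.
\end{lemma}
\begin{proof}
Put a token named $x$ on each $x\in K$, and process the vertices $v$ of $T$ with children before parents.
While $v$ holds at least two tokens, do the following:
\begin{quote}
Follow the arrows drawn so far from $c(v)$ to their end $y$.
Remove a token $x\neq y$ from $v$, set $e(x)=v$, and draw the arrow $x\to c(v)$.
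\end{quote}
Then, unless $v=r$, pass the remaining token, if any, to the parent of $v$.

At most one token crosses each edge, which proves (a).
The arrows never form a cycle: before its removal, $x$ has no outgoing arrow, so the new arrow could close a cycle only if the arrows from $c(v)$ ended at $x$, whereas they end at $y\neq x$.
The token $r$ stays at the root and is never removed, because there $y=c(r)=r$.
It is the only token left in the end.
So $r$ is the only element without an outgoing arrow, which proves (b).
Each of the $k-1$ removals evaluates $c$ once and follows fewer than $k$ arrows.
\end{proof}

\begin{lemma}\label{lem:words}
Given a target $r$, one can compute in $\bigO(n^2)$ time words $g_x$, $x\in K\setminus\{r\}$, of total length at most $4m^2$, such that
\begin{enumerate}
\item[\textup{(i)}] $r\cdot g_x=r$ and $K\cdot g_x\subseteq K$ for all $x$, and
\item[\textup{(ii)}] iterating $x\mapsto x\cdot g_x$ leads from every pixel of $K$ to $r$.
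\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a spanning tree of the pair graph directed toward $(r,r)$.
For $p\in S$, let $h_p$ be the label of the tree path from $(p,p)$ to $(r,r)$, followed by $z$.
This path visits only pairs with equal entries, so it has fewer than $m$ edges.
Hence
\[
  |h_p|\le 3m,\qquad p\cdot h_p=r,\qquad V\cdot h_p\subseteq K.
\]
Identify each $x\in K$ with the vertex $(r,x)$, and apply Lemma~\ref{lem:tree} with $c(p,q)=q\cdot h_p$.
This map satisfies $c(r,r)=r$ and can be evaluated in $\bigO(m)$ time.

If $e(x)=(p,q)$, let $g_x$ be the label of the tree path from $(r,x)$ to $(p,q)$, followed by $h_p$.
Then $K\cdot g_x\subseteq K$, and
\[
  r\cdot g_x=p\cdot h_p=r,\qquad x\cdot g_x=q\cdot h_p=c(e(x)).
\]
So (i) holds, and (ii) is property (b).
By (a), the total length is at most $m^2+3mk\le 4m^2$.
The time spent is $\bigO(m^2+k^2+km)=\bigO(n^2)$.
\end{proof}

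\subsection{The gathering algorithm}

The words $g_x$ are short enough to be simulated once on every pixel of $K$.
Algorithm~\ref{alg:gather} does so and then sends the particles to $r$ one after another.

\begin{algorithm}[htb]
\DontPrintSemicolon
\KwIn{The boundary $\partial P$.}
\KwOut{A gathering sequence, or the answer ``not gatherable''.}
Compute $S$, $K$, and the moves on $S$.\;
Test each $r\in K$ until a target is found. If there is none, \KwRet{``not gatherable''}.\;
Compute the words $g_x$, and tabulate $y\cdot g_x$ for all $x\in K\setminus\{r\}$ and $y\in K$.\;
Output $z$ and set $X\leftarrow K$.\;
\While{$X\neq\{r\}$}{
  Pick any $x\in X\setminus\{r\}$.\;
  \While{$x\neq r$}{
    Output $g_x$ and set $(X,x)\leftarrow(X\cdot g_x,\;x\cdot g_x)$.\;
  }
}
\caption{Gathering with one word per corner.}\label{alg:gather}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $P$ be a polyomino with $n$ corners, $n_c$ of them convex.
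From $\partial P$, Algorithm~\ref{alg:gather} computes a gathering sequence, or correctly reports that none exists, in $\bigO(n_c n^2)$ time.
The sequence has length at most $16\,n_c n^2$.
\end{theorem}
\begin{proof}
If $w$ is a gathering sequence, then $wz$ takes all pixels to one $r\in K$, and this $r$ is a target.
So a negative answer is correct.

Suppose that a target $r$ is found.
By Lemmas~\ref{lem:corners} and~\ref{lem:words}(i), the set $X$ is always the image of $V$ under the output so far, and $r\in X\subseteq K$.
By Lemma~\ref{lem:words}(ii), the inner loop terminates.
In particular, $x$ never repeats a value in it, so one run of this loop uses each word $g_x$ at most once.
The run takes two distinct elements of $X$, namely $r$ and the chosen $x$, to $r$, and thus decreases $|X|$.
After at most $k-1$ runs we have $X=\{r\}$.
The output is therefore a gathering sequence of length at most
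\[
  2m+(k-1)\cdot 4m^2\;\le\;4km^2\;\le\;16\,n_c n^2 .
\]

Finding a target takes at most $k$ searches of $\bigO(n^2)$ time each.
The table is filled by simulating $k$ particles through at most $4m^2$ moves.
There are fewer than $k^2$ updates of $X$, each consisting of $\bigO(k)$ table lookups.
Together with Lemmas~\ref{lem:corners} and~\ref{lem:words} and the writing of the output, this is $\bigO(kn^2+k^3)\subseteq\bigO(n_c n^2)$ time.
\end{proof}

For the decision problem, one search in the pair graph is enough.

\begin{corollary}\label{cor:decide}
Whether $P$ is gatherable can be decided from $\partial P$ in $\bigO(n^2)$ time.
\end{corollary}
\begin{proof}
By the preceding proof, $P$ is gatherable if and only if it has a target.
Using $k$ searches of $\bigO(n)$ time each, look for some $r\in K$ that is reachable from every pixel of $S$.
If there is none, there is no target.
Otherwise it suffices to test this $r$: if any $r'$ is a target, then so is $r$, because $(r,r)$ is reachable from $(r',r')$.
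\end{proof}

\section{Conclusions}\label{sec:conclusions}

Every gatherable polyomino can be gathered by concatenating copies of at most $n_c$ words whose total length is quadratic.
This fact makes direct simulation fast enough, and the algorithm needs only $\bigO(n^2)$ space apart from its output.
Table~\ref{tbl:comparison} shows which parts of the original argument are replaced.

\begin{table}[htb]
\centering
\caption{Ingredients of the two proofs.}\label{tbl:comparison}
\smallskip
\begin{tabular}{lll}
\hline
Task & Fekete et al.~\cite{tilt-automata} & This paper\\
\hline
Computing the moves & planar point location~\cite{sarnak-tarjan} & scanning the sides\\
Merging words & one for each pair of states & one for each pixel of $K\setminus\{r\}$\\
Tracking the particles & Eppstein's techniques~\cite{eppstein} & Lemma~\ref{lem:tree} and direct simulation\\
\hline
\end{tabular}
\end{table}

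The geometry enters only through Lemma~\ref{lem:corners}.
For an arbitrary synchronizing automaton with $m$ states over a fixed alphabet, one can let $S$ and $K$ be the set of all states and $z$ the empty word.
The same argument then recovers Eppstein's bounds of $\bigO(m^3)$ time and $\bigO(m^2)$ working space for finding a synchronizing word.

Fekete et al.\ conjecture that every gatherable polyomino has a gathering sequence of length $\bigO(n^2)$.
Our argument does not settle this, since each word may be used up to $k-1$ times.
Can the geometry of $P$ be exploited to choose words that need only a constant number of uses each?

\end{document}
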